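\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\widetilde{w}}

\title[A short proof for list coloring uncrowded hypergraphs]{A Short Proof of the Shattering-Threshold Bound for\\ List Coloring Uncrowded Hypergraphs}
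\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dhawan, Methuku, and Vo and, independently, Yu and Zhang proved that $k$-uniform hypergraphs of girth at least $5$ and maximum degree at most $\Delta$ have list chromatic number at most
\[
(1+o(1))\left((k-1)\,\frac{\Delta}{\log\Delta}\right)^{\frac1{k-1}},
\]
and that $\Delta$ may be replaced by the maximum color degree. We give a short proof of this theorem, in its color-degree form and for all $k\ge2$. Each available color carries a weight $w$ and a weighted degree $f$, and the proof rests on the fact that a nibble step leaves $we^{f}$ almost unchanged. This makes it unnecessary to distinguish partially colored edges by size, to equalize the lists, or to solve a recursion. The only tools are the Chernoff Bound and the Lov\'asz Local Lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

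\subsection{Background}

All hypergraphs in this paper are finite, and their edges have at least two vertices. A hypergraph has \emph{rank at most $k$} if no edge has more than $k$ vertices, and is \emph{$k$-uniform} if all edges have exactly $k$. A \emph{cycle of length $r\ge2$} consists of distinct vertices $v_1,\dots,v_r$ and distinct edges $e_1,\dots,e_r$ with $v_i,v_{i+1}\in e_i$ for all $i$, where $v_{r+1}=v_1$. We call a hypergraph \emph{uncrowded} if it has no cycle of length $2$, $3$, or $4$. Such a hypergraph is \emph{linear}, meaning that two edges share at most one vertex. Given lists $L(v)\subseteq\N$, an \emph{$L$-coloring} gives each vertex $v$ a color from $L(v)$ and leaves no edge monochromatic. The \emph{list chromatic number} $\chi_\ell$ is the least $q$ for which an $L$-coloring exists whenever all lists have size at least $q$.

Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi~\cite{AKPSS} showed that an $n$-vertex $k$-uniform uncrowded hypergraph of maximum degree $\Delta$ has an independent set of size $\Omega_k(n(\log\Delta/\Delta)^{1/(k-1)})$. Coloring results of the same order came later. For graphs of girth at least $5$, Kim~\cite{Kim} obtained $\chi_\ell\le(1+o(1))\Delta/\log\Delta$. Johansson~\cite{Joh} reached this order of magnitude for triangle-free graphs, and Molloy~\cite{Mol} reached the constant. For $k\ge3$, Frieze and Mubayi~\cite{FM} colored linear hypergraphs with $O_k((\Delta/\log\Delta)^{1/(k-1)})$ colors, and Iliopoulos~\cite{Ili} gave a list coloring bound with leading constant $k-1$ in the uncrowded case. In 2026 this constant was lowered to $(k-1)^{1/(k-1)}$, the value at the shattering threshold for coloring random hypergraphs. The following is the main theorem of~\cite{DMV}.

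\begin{theorem}[Dhawan--Methuku--Vo~\cite{DMV}; Yu--Zhang~\cite{YZ}]\label{thm:main}
For every integer $k\ge2$ and every $\eps>0$, the following holds once $d$ is large enough. Suppose that $\cH$ is a $k$-uniform uncrowded hypergraph with lists $L(v)$ such that, for every vertex $v$,
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $|L(v)|\ge(1+\eps)\big((k-1)d/\log d\big)^{\frac1{k-1}}$, and
\item for each $c\in L(v)$, at most $d$ edges $e\ni v$ satisfy $c\in\bigcap_{u\in e}L(u)$.
\end{enumerate}
Then $\cH$ has an $L$-coloring. In particular, if $\cH$ has maximum degree at most $\Delta$, then
\[
\chi_\ell(\cH)\le(1+o_\Delta(1))\left((k-1)\,\frac{\Delta}{\log\Delta}\right)^{\frac1{k-1}}.
\]
\end{theorem}

Both known proofs use the nibble method in the style of Kim and Iliopoulos. They keep all lists at a common size by means of equalizing coin flips and trimming, and they concentrate list sizes with Talagrand's Inequality. They bound a separate color degree for each possible number of uncolored vertices in an edge, and then follow these bounds through a system of recursively defined parameters. The more economical of the two is the current version of~\cite{YZ}, which encodes the bounds as Taylor coefficients of a polynomial and also covers non-uniform hypergraphs and DP-coloring.

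\subsection{A local color-degree criterion}

The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these devices. We derive it from the following statement.

\begin{theorem}\label{thm:local}
For every integer $k\ge2$, the following holds once $q$ is large enough. Suppose that $\cH$ is an uncrowded hypergraph of rank at most $k$ with lists $L(v)$ of size $q$ such that, for every vertex $v$ and every $c\in L(v)$,
\begin{equation}\label{eq:hyp}
\sum_{e\ni v\,:\ c\in\bigcap_{u\in e}L(u)}q^{-(|e|-1)}\ \le\ \log q-20\log\log q.
\end{equation}
Then $\cH$ has an $L$-coloring.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shrink every list to size $q=\lceil(1+\eps)((k-1)d/\log d)^{1/(k-1)}\rceil$; this preserves (C2). Since $\log q=(1+o(1))\log d/(k-1)$, the left side of~\eqref{eq:hyp} is at most
\[
\frac{d}{q^{k-1}}\le\frac{\log d}{(1+\eps)(k-1)}=\frac{1+o(1)}{1+\eps}\,\log q.
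\]
Thus Theorem~\ref{thm:local} applies for large $d$. For the last assertion, take $d=\Delta$.
\end{proof}

Theorem~\ref{thm:local} is essentially the list case of Yu and Zhang's criterion~\cite[Theorem~1.1]{YZ}. The only difference is that they maximize over $(v,c)$ for each edge size before summing, so that~\eqref{eq:hyp} is a slightly weaker hypothesis. What is new here is the proof.

\smallskip
\noindent\textit{Our contribution and its sources.}\quad
Our argument is still a nibble, but it differs from those of~\cite{DMV,YZ} in two ways. First, the colors have individual weights, and one inequality per vertex--color pair, an upper bound on $we^f$, replaces the whole family of degree bounds. Second, progress is measured by the growth of the total weight of a list, so that every step uses the same parameters and the steps need not be counted.

The other ingredients are known. The wasteful coloring step is that of~\cite{Kim,Ili}. Raising the weights of surviving colors to compensate for lost ones is Johansson's idea (see~\cite[Ch.~13]{MR}), and Frieze and Mubayi~\cite{FM} used it for hypergraphs together with weighted degrees. Exponential weight updates appear in Martinsson's work on fractional coloring~\cite{Mar}, and weight processes give the sharp constant for fractional colorings of uncrowded hypergraphs~\cite{ADN,DLMVY,YZfrac}. In Section~\ref{sec:load} we obtain independence around a vertex $v$ by disregarding the edges through $v$, as in~\cite{DMV,YZ}, and by conditioning on the choice made at $v$, as in~\cite{YZ}.

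\subsection{Notation and terminology}

Logarithms are natural, and implicit constants depend only on $k$. We write $V$ for the vertex set of $\cH$, $N(v)$ for the set of vertices other than $v$ that share an edge with $v$, and $e-v$ for $e\setminus\{v\}$. A sum over $e\ni v$ runs over the edges of $\cH$ containing $v$, and $\I[\cdot]$ denotes an indicator.

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:tools} states the two tools we need. Section~\ref{sec:proof} proves Theorem~\ref{thm:local} assuming two tail bounds, which are established in Section~\ref{sec:conc}.

\section{Proof overview}\label{sec:overview}

This section is informal and is not used later. Every uncolored vertex $v$ gives a weight $w_v(c)$ to each color $c$, initially about $1/q$ on its list. A colored vertex gives weight $1$ to its own color and $0$ to the others. The \emph{load} of $c$ at $v$ is
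\[
f_v(c)=\sum_{e\ni v}\ \prod_{u\in e-v}w_u(c).
\]
This one number accounts for all edges at $v$, however many of their vertices have been colored.

In a nibble step, a small fraction of the uncolored vertices propose colors in proportion to their weights. Let $h$ be the expected number of edges that block $c$ at $v$ as a result. The color survives with probability about $e^{-h}$, and if it does, we multiply its weight by about $e^{h}$. On average this preserves the total weight at $v$. It also preserves each weight $w_u(c)$ on average, counting the chance that $u$ gets colored, and hence it preserves the load. But the blocking edges are expected to contribute $h$ to the new load, and if $c$ survives, then there are none. So for a surviving color,
\[
w_v(c)\ \longrightarrow\ w_v(c)\,e^{h},\qquad f_v(c)\ \longrightarrow\ f_v(c)-h,
\]
and $w_v(c)e^{f_v(c)}$ does not change. In the uniform case it starts at about $q^{-1}\exp(d/q^{k-1})$, which is small when $d$ is a little below $q^{k-1}\log q$. This is the source of the constant in Theorem~\ref{thm:main}. As long as $we^f$ is small, so are all the weights, and the Chernoff Bound applies.

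It remains to make progress. If the total weight at each vertex is a little more than $1$, then the chance of proposing $c$ is a little less than its share in the calculation above. This leaves room to inflate all surviving weights by a further factor without raising the loads. The total weights therefore grow geometrically, while the loads stay below $\log q$. Once the total weights exceed $4k\log q$, the Local Lemma colors all the remaining vertices.

\section{Probabilistic tools}\label{sec:tools}

\begin{theorem}[{Lov\'asz Local Lemma; see~\cite[Ch.~19]{MR}}]\label{thm:LLL}
Let $A_1,\dots,A_n$ be events, and for each $i$ let $D_i\ni i$ be a set of indices such that $A_i$ is mutually independent of $\{A_j:j\notin D_i\}$. If $\sum_{j\in D_i}\pr(A_j)\le1/4$ for all $i$, then with positive probability no $A_i$ occurs.
\end{theorem}

\begin{theorem}[{Chernoff Bound; see~\cite[Theorem~2.3(b)]{McD}}]\label{thm:chernoff}
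Let $X$ be a sum of independent random variables with values in $[0,b]$. If $\E[X]\le\mu$ and $0<t\le\mu$, then
\[
\pr(X\ge\E[X]+t)\le\exp\left(-\frac{t^2}{2b(\E[X]+t/3)}\right)\le\exp\left(-\frac{t^2}{3b\mu}\right).
\]
\end{theorem}

\section{The weighted nibble: proof of Theorem~\ref{thm:local}}\label{sec:proof}

Let $\cH$ and $L$ be as in Theorem~\ref{thm:local}, with $q$ large in terms of $k$. Set
\begin{equation}\label{eq:param}
\lambda=\log q,\qquad \alpha=\lambda^{-4},\qquad \sigma=4\lambda^{-6},\qquad p=\lambda^{-15}.
\end{equation}
An edge whose lists have no common color can never be monochromatic, so we delete all such edges. By~\eqref{eq:hyp}, the maximum degree of $\cH$ is then at most $q\cdot q^{k-1}\lambda\le q^{k+1}$.

\begin{definition}[State]
A \emph{state} $(U,w)$ consists of a set $U\subseteq V$ of \emph{uncolored} vertices and, for each $v\in V$, a function $w_v\colon\N\to[0,\infty)$ that vanishes outside $L(v)$. For $v\notin U$, we require $w_v$ to be the indicator of a single color, called the \emph{color of $v$}. A color $c$ is \emph{available} at $v\in U$ if $w_v(c)>0$. The \emph{total weight} of $v$ and the \emph{load} of $c$ at $v$ are
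\[
W_v=\sum_c w_v(c)\qquad\text{and}\qquad f_v(c)=\sum_{e\ni v}\ \prod_{u\in e-v}w_u(c).
\]
\end{definition}

\begin{definition}[Property $P(M)$]
Let $1+1/\lambda\le M\le5k\lambda$. A state $(U,w)$ \emph{satisfies $P(M)$} if:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} whenever $\prod_{u\in e}w_u(c)>0$ for an edge $e$ and a color $c$, we have $|e\cap U|\ge2$;
\item\label{P2} $W_v\ge M$ for every $v\in U$;
\item\label{P3} $w_v(c)\ge1/q$ and $w_v(c)\,e^{f_v(c)}\le M^3\lambda^{-19}$ whenever $c$ is available at $v\in U$.
\end{enumerate}
\end{definition}

Since $M^3\lambda^{-19}\le p\le1$, condition~\ref{P3} gives
\begin{equation}\label{eq:small}
w_v(c)\le p\quad\text{and}\quad f_v(c)\le\lambda\qquad\text{whenever $c$ is available at $v\in U$.}
\end{equation}

\begin{proposition}\label{prop:start}
Some state satisfies $P(1+1/\lambda)$.
\end{proposition}

\begin{proof}
Take $U=V$ and $w_v(c)=(1+1/\lambda)/q$ for $c\in L(v)$. Conditions~\ref{P1} and~\ref{P2} are immediate. For $c\in L(v)$, the hypothesis~\eqref{eq:hyp} gives
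\[
f_v(c)\le(1+1/\lambda)^{k-1}(\lambda-20\log\lambda)\le\lambda-20\log\lambda+2k.
\]
Hence $w_v(c)e^{f_v(c)}\le2e^{2k}\lambda^{-20}\le\lambda^{-19}$, and~\ref{P3} holds.
\end{proof}

\begin{lemma}[Nibble]\label{lem:nibble}
If some state satisfies $P(M)$ with $M\le4k\lambda$, then some state satisfies $P(e^\sigma M)$.
\end{lemma}

\begin{lemma}[Completing the coloring]\label{lem:finish}
If some state satisfies $P(M)$ with $M\ge4k\lambda$, then $\cH$ has an $L$-coloring.
\end{lemma}

\begin{proof}
Independently give each $v\in U$ the color $c$ with probability $w_v(c)/W_v$, and let the other vertices keep their colors. Let $A_e$ be the event that the edge $e$ is monochromatic. By~\ref{P1}, this is impossible unless $|e\cap U|\ge2$, so we consider only such edges. For $v\in U$, each of these edges through $v$ has another vertex $u$ with $W_u\ge M$, and all total weights are at least $1$. So by~\eqref{eq:small},
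\[
\sum_{e\ni v}\pr(A_e)\le\sum_c\frac{w_v(c)}{W_v}\cdot\frac{f_v(c)}{M}\le\frac{\lambda}{M}\le\frac1{4k}.
\]
The event $A_e$ is determined by the choices at the at most $k$ vertices of $e\cap U$. Hence Theorem~\ref{thm:LLL} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Start from Proposition~\ref{prop:start}, apply Lemma~\ref{lem:nibble} until $M>4k\lambda$, and then apply Lemma~\ref{lem:finish}.
\end{proof}

\subsection{One step: proof of Lemma~\ref{lem:nibble}}

From now on, $(U,w)$ is a fixed state satisfying $P(M)$ with $M\le4k\lambda$. We build a random state $(U',w')$, whose loads we denote by $f'_v(c)$.

\begin{algorithm}\label{alg}
Let $\bot$ be a symbol that is not a color.
\begin{enumerate}[label=(\arabic*),itemsep=3pt]
\item Each $u\in U$ independently makes a \emph{proposal} $\xi_u$, which equals $c$ with probability $\alpha w_u(c)/W_u$ and equals $\bot$ with probability $1-\alpha$. For $u\notin U$, let $\xi_u$ be the color of $u$.
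\item An edge $e\ni v$ \emph{blocks $c$ at $v$} if $\xi_u=c$ for all $u\in e-v$. For all $u\in V$ and $v\in U$, define the deterministic quantities
\[
a_u(c)=\pr(\xi_u=c),\qquad h_v(c)=\sum_{e\ni v}\ \prod_{u\in e-v}a_u(c),\qquad \tw_v(c)=w_v(c)\,e^{h_v(c)+2\sigma}.
\]
\item If $v\in U$ proposes a color that is not blocked at $v$, then $v$ receives that color. Vertices outside $U$ keep their colors.
\item The remaining vertices form $U'$. For $v\in U'$, set $w'_v(c)=\tw_v(c)\,\I[c\text{ is not blocked at }v]$.
\end{enumerate}
\end{algorithm}

Note that $h_v(c)$ is the expected number of edges that block $c$ at $v$, and that every vertex $u\notin U'$ has color $\xi_u$. We have $a_u(c)=w_u(c)$ for $u\notin U$, and $a_u(c)\le\alpha w_u(c)$ for $u\in U$. If $c$ is available at $v\in U$, then by~\ref{P1} each edge contributing to $f_v(c)$ has an uncolored vertex other than $v$, so $h_v(c)\le\alpha f_v(c)$. Together with~\eqref{eq:small}, this gives
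\begin{equation}\label{eq:hazard}
a_v(c)\le\alpha p,\quad h_v(c)\le\alpha\lambda,\quad\text{and}\quad\tw_v(c)\le2p\qquad\text{whenever $c$ is available at $v\in U$.}
\end{equation}
If $c$ is not available at $v\in U$, then $a_v(c)=\tw_v(c)=0$.

\begin{lemma}\label{lem:det}
The state $(U',w')$ always satisfies~\ref{P1}.
\end{lemma}

\begin{proof}
Suppose that $\prod_{u\in e}w'_u(c)>0$ and $|e\cap U'|\le1$. Then also $\prod_{u\in e}w_u(c)>0$, so $e$ meets $U$. Choose $v\in e\cap U$ such that $e-v$ is disjoint from $U'$. Every vertex of $e-v$ has color $c$, so $e$ blocks $c$ at $v$. Hence $w'_v(c)=0$, whether or not $v$ is colored, which is a contradiction.
\end{proof}

For $v\in U$ and each color $c$ available at $v$ in $(U,w)$, consider the following bad events:
\begin{align*}
\cA_v&:\quad\textstyle\sum_{b}\tw_v(b)\,\I[b\text{ is not blocked at }v]<e^\sigma W_v;\\
\cB_{v,c}&:\quad c\text{ is not blocked at $v$, and }f'_v(c)>f_v(c)-h_v(c)+\sigma.
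\end{align*}

\begin{lemma}\label{lem:weight}
$\pr(\cA_v)\le\exp(-\lambda^2/k)$.
\end{lemma}

\begin{lemma}\label{lem:load}
$\pr(\cB_{v,c})\le\exp(-\lambda^2/k)$.
\end{lemma}

These two lemmas are proved in Section~\ref{sec:conc}.

\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
There are at most $q+1$ bad events at each vertex $v$, and they are determined by the proposals within distance $2$ of $v$. As $\cH$ has maximum degree at most $q^{k+1}$, each bad event is mutually independent of all but $q^{O(1)}=e^{O(\lambda)}$ others. By Lemmas~\ref{lem:weight} and~\ref{lem:load} and Theorem~\ref{thm:LLL}, some outcome avoids them all.

We check that this outcome satisfies $P(e^\sigma M)$. Lemma~\ref{lem:det} gives~\ref{P1}, and avoiding the events $\cA_v$ gives~\ref{P2}. If $c$ is available at $v\in U'$ in the new state, then it was available before and is not blocked at $v$. Therefore $w'_v(c)\ge w_v(c)\ge1/q$ and, since $\cB_{v,c}$ does not occur,
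\[
w'_v(c)\,e^{f'_v(c)}\le w_v(c)\,e^{h_v(c)+2\sigma}\,e^{f_v(c)-h_v(c)+\sigma}=e^{3\sigma}\,w_v(c)\,e^{f_v(c)}\le(e^\sigma M)^3\lambda^{-19}.
\]
This is~\ref{P3}.
\end{proof}

\section{Concentration: proofs of Lemmas~\ref{lem:weight} and~\ref{lem:load}}\label{sec:conc}

\subsection{Total weights: proof of Lemma~\ref{lem:weight}}

The weight of the blocked colors at $v$ is at most
\[
X=\sum_{e\ni v}X_e,\qquad\text{where}\quad X_e=\sum_c\tw_v(c)\,\I[e\text{ blocks $c$ at }v].
\]
By linearity of $\cH$, the variables $X_e$ are independent. An edge blocks at most one color at $v$, so~\eqref{eq:hazard} gives $0\le X_e\le2p$. It also gives $\E[X]=\sum_c\tw_v(c)h_v(c)\le W_v$. By Theorem~\ref{thm:chernoff} and $W_v\ge1$,
\[
\pr\big(X\ge\E[X]+\sigma W_v/2\big)\le\exp\left(-\frac{\sigma^2W_v}{24p}\right)\le\exp(-\lambda^2/k).
\]
Suppose now that $X<\E[X]+\sigma W_v/2$. For $0\le h\le\alpha\lambda$ we have $e^h(1-h)\ge1-h^2\ge1-\sigma/4$. Hence the weight of the unblocked colors is at least
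\[
\sum_c\tw_v(c)\big(1-h_v(c)\big)-\frac{\sigma W_v}{2}\ge\left(e^{2\sigma}\Big(1-\frac\sigma4\Big)-\frac\sigma2\right)W_v=\left(1+\frac{5\sigma}4+O(\sigma^2)\right)W_v\ge e^\sigma W_v,
\]
and $\cA_v$ does not occur.\qed

\subsection{Loads: proof of Lemma~\ref{lem:load}}\label{sec:load}

Fix $v\in U$ and a color $c$ available at $v$. Condition on an arbitrary value of $\xi_v$; in this subsection, $\pr$ and $\E$ refer to the conditioned space. The numbers $a_u(\cdot)$, $h_u(\cdot)$, and $\tw_u(\cdot)$ keep their original values.

We first bound the new weights $w'_u(c)$, for $u\in N(v)$, by independent random variables. Say that a color is \emph{blocked at $u$ away from $v$} if it is blocked at $u$ by an edge not containing $v$. For $u\in N(v)$, let $I_u=\I[\xi_u=c]$. Let $Y_u=\tw_u(c)$ if $u\in U$ and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\xi_u\in\{\bot,\xi_v\}$, and $c$ is not blocked at $u$ away from $v$;
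\item $\xi_u$ is a color that is blocked at $u$ away from $v$.
\end{enumerate}
Otherwise let $Y_u=0$. Then
\begin{equation}\label{eq:dom}
w'_u(c)\le I_u+Y_u.
\end{equation}
Indeed, if $u\notin U'$, then $w'_u(c)=I_u$. Suppose that $u\in U'$ and $w'_u(c)>0$, so that $c$ is not blocked at $u$. If $\xi_u\in\{\bot,\xi_v\}$, then (a) holds. If not, then $\xi_u$ is a color that is blocked at $u$. The blocking edge cannot contain $v$, because $\xi_v\ne\xi_u$, so (b) holds. In both cases $Y_u=\tw_u(c)=w'_u(c)$.

\begin{claim}\label{cl:indep}
The pairs $(I_u,Y_u)$, for $u\in N(v)$, are mutually independent.
\end{claim}

\begin{proof}
Let $S_u$ consist of $u$ and the vertices of all edges that contain $u$ but not $v$. With $\xi_v$ fixed, the pair $(I_u,Y_u)$ is determined by the proposals in $S_u$, so it suffices to show that these sets are pairwise disjoint. If $S_u$ meets $S_{u'}$ for some $u\ne u'$, then $u$ and $u'$ are joined by a path with one or two edges, none of which contains $v$. They are also joined either by a single edge containing $v$, or by a path of two edges through $v$. The two paths together form a cycle of length $2$, $3$, or $4$, a contradiction.
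\end{proof}

\begin{claim}\label{cl:mean}
For every $u\in N(v)$, we have $\E[I_u+Y_u]\le w_u(c)$.
\end{claim}

\begin{proof}
If $u\notin U$, or if $c$ is not available at $u\in U$, then $I_u+Y_u=w_u(c)$. So let $c$ be available at $u\in U$. By linearity of $\cH$, the edges at $u$ that avoid $v$ block $c$ at $u$ independently of each other and of $\xi_u$. The one edge containing both $u$ and $v$ contributes at most $a_v(c)\le\alpha p$ to $h_u(c)$. Using $1-x\le e^{-x}$ for (a), a union bound for (b), and~\eqref{eq:hazard}, we obtain
\[
\pr(\text{(a) holds})\le(1-\alpha+\alpha p)\,e^{-h_u(c)+\alpha p}\qquad\text{and}\qquad\pr(\text{(b) holds})\le\sum_ba_u(b)h_u(b)\le\alpha^2\lambda.
\]
Multiplying by $\tw_u(c)=w_u(c)e^{h_u(c)+2\sigma}$ and recalling~\eqref{eq:param} gives
\[
\E[Y_u]\le w_u(c)\,e^{2\sigma}\big((1-\alpha+\alpha p)e^{\alpha p}+e^{\alpha\lambda}\alpha^2\lambda\big)=w_u(c)\big(1-\alpha+O(\lambda^{-6})\big).
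\]
On the other hand, $W_u\ge1+1/\lambda$ by~\ref{P2}, so
\[
\E[I_u]=\frac{\alpha w_u(c)}{W_u}\le w_u(c)\left(\alpha-\frac{\alpha}{\lambda+1}\right).
\]
The claim follows because $\alpha/(\lambda+1)\ge\lambda^{-5}/2$.
\end{proof}

Now define
\[
Z=\sum_{e\ni v}Z_e,\qquad\text{where}\quad Z_e=\prod_{u\in e-v}(I_u+Y_u)-\prod_{u\in e-v}I_u.
\]
If $c$ is not blocked at $v$, then the subtracted product is zero for every $e$, and~\eqref{eq:dom} gives $f'_v(c)\le Z$. Thus $\cB_{v,c}$ implies that $Z>f_v(c)-h_v(c)+\sigma$.

By Claim~\ref{cl:indep} and linearity of $\cH$, the variables $Z_e$ are independent. Expanding the first product and using $0\le Y_u\le2p$ shows that $0\le Z_e\le(1+2p)^{k-1}-1\le4kp$. Finally, Claims~\ref{cl:indep} and~\ref{cl:mean} and~\eqref{eq:small} give
\[
\E[Z]\le\sum_{e\ni v}\left(\prod_{u\in e-v}w_u(c)-\prod_{u\in e-v}a_u(c)\right)=f_v(c)-h_v(c)\le\lambda.
\]
By Theorem~\ref{thm:chernoff},
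\[
\pr(\cB_{v,c})\le\pr(Z\ge\E[Z]+\sigma)\le\exp\left(-\frac{\sigma^2}{12kp\lambda}\right)\le\exp(-\lambda^2/k).
\]
Averaging over $\xi_v$ completes the proof of Lemma~\ref{lem:load}, and hence of Theorems~\ref{thm:local} and~\ref{thm:main}.\qed

\begin{remark}
The argument also applies to DP-coloring, which is the setting of~\cite{YZ}. There each edge $e$ carries a family of forbidden assignments $\psi$, any two of which differ at every vertex of $e$. In each sum over $e\ni v$ associated with a color $c$, keep only the edges that carry an assignment $\psi$ with $\psi(v)=c$, and read $\psi(u)$ for $c$ at the other vertices $u\in e$. Condition~\ref{P1} and blocking are interpreted in the same way. In (a), replace $\xi_v$ by the color of $u$ matched to it along the edge through $u$ and $v$, if there is one. All the estimates are unchanged.
\end{remark}

\end{document}
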